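\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Optimal weighted $L^p$ estimates for the $\db$-equation]
{Optimal Weighted $L^{p}$ Estimates for the $\db$-equation on Lineally
Convex Domains and the Role of Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a lineally convex domain of finite type in $\C^n$ and
$\delta$ the distance to its boundary. We give a necessary and sufficient
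geometric condition for the equation $\db u=f$, with $f$ in
$L^p(\Omega,\delta^\gamma)$, to be solvable in $L^q(\Omega,\delta^{\gamma'})$
($q\ge p$, $\gamma'\le\gamma$), in $BMO(\Omega)$ or in a Lipschitz space.
This improves the exponents of Charpentier and Dupain and, for convex
domains, the $L^p$--$L^q$ exponents of Hefer and Yao. For $(0,1)$-forms and
$1\le p<2$ we show that $L^p$ estimates hold on every bounded $\C$-convex
domain, without smoothness or finite type. For large $p$ they do not: for
each $n\ge3$ we construct a smoothly bounded convex domain, strongly convex
except at one point, on which they fail for $4(n-1)/(n-2)<p\le\infty$.
\end{abstract}

\maketitle

\section{Introduction}

The integrability or smoothness gained in solving $\db u=f$ depends on the
shape of the boundary. Lineally convex domains are one of the few classes of
weakly pseudoconvex domains where this dependence can be followed closely.

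On convex domains of finite type, H\"older and $L^p$--$L^q$ estimates are due
to K.~Diederich, B.~Fischer and J.~E.~Forn\ae ss \cite{DFF99}, A.~Cumenge
\cite{Cum01} and B.~Fischer \cite{Fis01}. For $(0,r)$-forms T.~Hefer
\cite{Hef02} replaced the type by the $r$-type, and L.~Yao \cite{Yao24}
carried Hefer's exponents over to Sobolev spaces. Weighted estimates were
given by H.~Ahn \cite{Ahn04}. On lineally convex domains of finite type,
H\"older estimates are proved in \cite{DF06}, and P.~Charpentier and
Y.~Dupain \cite[Theorem 2.1]{CD18} obtained estimates in
$L^p(\Omega,\delta^\gamma)$ with a simultaneous gain on $p$ and $\gamma$. In
these works the gain is computed from a single order of contact. Complex
ellipsoids \cite{CKM93} show that such a gain can be sharp, but on a given
domain it need not be.

Our first result determines, for each lineally convex domain of finite type
and each degree $r$, exactly which estimates of the kind considered in
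\cite[Theorem 2.1]{CD18} are true. One linear operator realizes all of them.

The second result removes both finite type and smoothness when $p<2$. The
third shows that this is impossible for large $p$; in particular sup-norm
estimates can fail on a smoothly bounded convex domain of $\C^3$. The question
of $L^p$ estimates on smooth convex domains of $\C^n$ is
\cite[Problem 6.3.2]{BFGK95}. J.~Polking \cite{Pol91} proved them in $\C^2$
for $1<p<\infty$. Pseudoconvex counterexamples were found by N.~Sibony
\cite{Sib80}, B.~Berndtsson \cite{Ber93}, J.~E.~Forn\ae ss and N.~Sibony
\cite{FS93} and recently, with finite type, by Y.-H.~Du \cite{Du26}. We know
of no earlier convex one.

Like \cite{Cum01} and \cite{CD18}, we use the weighted kernels of
B.~Berndtsson and M.~Andersson \cite{BA82}. In those papers the weight comes
from the Bergman kernel and from the Diederich--Forn\ae ss support function
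respectively. Here it is built from square roots of affine functions. It is
globally holomorphic, so no correction by the $\db$-Neumann operator is
needed, and its bounds depend only on the dimension. The idea of studying a
$\C$-convex domain through $n$ simply connected planar projections is taken
from N.~Nikolov, P.~Pflug and W.~Zwonek \cite{NPZ11}.

\section{Notations and main results}

We use the following conventions.
\begin{itemize}
\item $\Omega$ is a bounded domain in $\C^n$, $n\ge2$, $\delta$ is the
distance to $\partial\Omega$, $dV$ is Lebesgue measure and $|E|$ is the volume
of a set $E$. Forms are measured in the euclidean norm.
\item $\Omega$ is \emph{$\C$-convex} if its non-empty intersections with
complex lines are connected and simply connected. Convex domains are
$\C$-convex. So are the smoothly bounded \emph{lineally convex} domains, those
whose complex tangent hyperplanes avoid $\Omega$ near the point of tangency
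\cite[Section 2.5]{APS04}. If $\Omega$ is $\C$-convex, then every point
outside $\Omega$ lies on a complex hyperplane which avoids $\Omega$, and the
image of $\Omega$ under a non-constant complex affine function is simply
connected \cite[Theorems 2.3.9 and 2.3.6]{APS04}.
\item $L^p(\Omega,\delta^\gamma)$ is the $L^p$ space of the measure
$\delta^\gamma dV$ and $\Lambda_\alpha(\Omega)$ is the Lipschitz space. The
norm of $BMO(\Omega)$ is the $L^1$ norm plus the supremum of the mean
oscillations over euclidean balls contained in $\Omega$.
\item For $z\in\Omega$ and $1\le k\le n$, $\tau_k(z)$ is the largest radius of
a ball with center $z$, in a complex affine subspace of dimension $n-k+1$,
which is contained in $\Omega$. Thus $\delta=\tau_1\le\dots\le\tau_n$.
\item If $\Omega$ is smoothly bounded and of finite type $m$, then $m_r$ is
the maximal order of vanishing, at a boundary point, of the restriction of a
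defining function to a complex affine subspace of dimension $r$. Thus
$2\le m_{n-1}\le\dots\le m_1\le m$. For convex domains $m_r$ is the $r$-type
of \cite{Hef02,Yao24}.
\end{itemize}

We fix the degree $r$, $1\le r\le n-1$, and for $s\ge0$ we put
\[
A_s(z)=\tau_{n-r+1}(z)^{1-2rs}\prod_{j=1}^{n-r}\tau_j(z)^{-2s}.
\]

\begin{thm}\label{thm:main}
Let $\Omega$ be a smoothly bounded lineally convex domain of finite type and
let $\gamma>-1$. There is a linear operator $T$, satisfying $\db Tf=f$ for all
$\db$-closed $(0,r)$-forms $f$ in $L^1(\Omega,\delta^\gamma)$, with the
following property. Let $1\le p\le\infty$ and let $Y$, $s$, $\beta$ be given
by one of the three cases
\begin{enumerate}
\item $Y=L^q(\Omega,\delta^{\gamma'})$ with $p\le q<\infty$ and
$-1<\gamma'\le\gamma$; $s=\frac1p-\frac1q$,
$\beta=\frac\gamma p-\frac{\gamma'}q$;
\item $Y=BMO(\Omega)$; $s=\frac1p$, $\beta=\frac\gamma p$;
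\item $Y=\Lambda_\alpha(\Omega)$ with $0<\alpha<1$; $s=\frac1p$,
$\beta=\frac\gamma p+\alpha$.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}
\item[(a)] for every $\db$-closed $(0,r)$-form $f$ in
$L^p(\Omega,\delta^\gamma)$, the equation $\db u=f$ has a solution with
coefficients in $Y$;
\item[(b)] $T$ is bounded from $L^p(\Omega,\delta^\gamma)$ to $Y$;
\item[(c)] $\sup_\Omega\delta^{-\beta}A_s<\infty$.
\end{enumerate}
\end{thm}

If only $m_r$ is known, the criterion gives:

\begin{prop}\label{prop:type}
Conditions \textup{(a)--(c)} hold when
\begin{equation}\label{eq:type}
\beta+(n-r+1)s\le\frac{1-2rs}{m_r}.
\end{equation}
For $s=0$ this is also necessary. In particular, for $q=p$ in case
\textup{(1)}, they hold if and only if $\gamma-\gamma'\le p/m_r$.
\end{prop}

\begin{rem}\leavevmode
\begin{itemize}
\item In case (1), \eqref{eq:type} reads
\[
\frac{\gamma-\gamma'}{p}+(\gamma'+n-r+1)s\le\frac{1-2rs}{m_r},
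\]
whereas the exponents of \cite[Theorem 2.1]{CD18} are those for which
\[
(\gamma-\gamma')+(\gamma'+n-r+1)s=\frac{1-2rs}{m}.
\]
In cases (2) and (3) the exponents of \cite{CD18} correspond to equality in
\eqref{eq:type} with $m$ in place of $m_r$. So the proposition contains that
theorem. It is strictly stronger if $m_r<m$ and, in case (1), on every domain
as soon as $p>1$ and $\gamma'<\gamma$. For convex domains, $r=1$ and $q=p$,
the gain $p/m$ follows from \cite{Ahn04}.
\item For convex domains and $\gamma=\gamma'=0$, \eqref{eq:type} gives the
$L^p$--$L^q$ exponent of \cite{Hef02,Yao24}. Theorem \ref{thm:main} goes
beyond it. Let $\rho=|z_1|^2+|z'|^m-1$, with $z'\in\C^{n-1}$ and $m\ge4$
even, and $\Omega=\{\rho<0\}$. Then
\[
\rho(z+w)-\rho(z)-d\rho(z)w\simeq|w_1|^2+(|z'|+|w'|)^{m-2}|w'|^2,
\]
whence
$\tau_2\simeq\tau_n\simeq\min\{\delta^{1/m},\delta^{1/2}|z'|^{1-m/2}\}$ and
$A_s\simeq\delta^{-2s}\tau_n^{1-2(n-1)s}$. So the exact condition for
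solvability from $L^p$ to $L^q$, $p\le q<\infty$, is
\[
\frac1p-\frac1q\le\frac1{2m+2n-2}.
\]
The gain given by \cite{Hef02,CD18,Yao24} is $1/(m(n-r+1)+2r)$, which is
strictly smaller for all $r\le n-2$.
\end{itemize}
\end{rem}

For $q=p<2$ no assumption on the boundary is needed:

\begin{thm}\label{thm:general}
Let $\Omega$ be any bounded $\C$-convex domain and $\gamma\ge0$. Assume that
$p=1$, or that $1<p<2$ and $r=1$. For every $\db$-closed $(0,r)$-form $f$ for
which the right-hand side below is finite, there is a solution of $\db u=f$
with
\[
\int_\Omega|u|^p\delta^\gamma\,dV\le
C\int_\Omega|f|^p\,\tau_{n-r+1}^p\,\delta^\gamma\,dV,
\]
where $C$ depends only on $n$, $p$ and $\gamma$.
\end{thm}

Together with H\"ormander's theorem, this gives $L^p$ estimates for
$(0,1)$-forms, $1\le p\le2$, on all bounded convex domains, with a constant
depending only on $n$, $p$ and the diameter. For large $p$, one point of
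infinite type can destroy them:

\begin{thm}\label{thm:counter}
For every $n\ge3$ there is a bounded convex domain $\Omega\subset\C^n$ with
$\mathcal C^\infty$ boundary, strongly convex at all boundary points but one,
with the following property. For every $p$ with
$\frac{4(n-1)}{n-2}<p\le\infty$ there is a $\db$-closed $(0,1)$-form $f$ in
$L^p(\Omega)$ such that $\db u=f$ has no solution in $L^p(\Omega)$. For
$p=\infty$, $f$ can be taken continuous on $\overline\Omega$.
\end{thm}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:general}}

We begin with the geometry and the kernel, which are common to both proofs.
Until Section \ref{sec:main}, $\Omega$ is any bounded $\C$-convex domain, and
no constant depends on $\Omega$.

For $\zeta\in\Omega$ and $v\in\C^n$, define $|v|_\zeta$ by
\[
1/|v|_\zeta=\sup\{c:\ \zeta+\lambda v\in\Omega\text{ for all }
\lambda\in\C,\ |\lambda|<c\}.
\]
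Let $\cA$ be the set of non-constant complex affine functions without zeros in
$\Omega$, and write $a'$ for the linear part of $a$. Since the complement of
$\Omega$ is the union of the zero sets of these functions,
\begin{equation}\label{eq:norm}
|v|_\zeta=\sup_{a\in\cA}\frac{|a'(v)|}{|a(\zeta)|}.
\end{equation}
Thus $|\cdot|_\zeta$ is a norm. From the definitions,
$|v|_\zeta\le|v|/\delta(\zeta)$ and
\begin{equation}\label{eq:minmax}
\tau_k(\zeta)=\max_{\dim E=n-k+1}\ \min_{v\in E\setminus\{0\}}
\frac{|v|}{|v|_\zeta}.
\end{equation}
So an inequality between the norms at two points gives one between the radii
$\tau_k$. For $z\in\C^n$ we put
\[
D(z,\zeta)=1+|z-\zeta|_\zeta .
\]
The next lemma plays the part of the minimal bases of \cite{NPZ11}.

\begin{lem}\label{lem:geom}
Let $\zeta\in\Omega$.
\begin{enumerate}
\item For $z\in\Omega$, $|v|_\zeta\le D(z,\zeta)|v|_z$. In particular
$\delta(z)\le D(z,\zeta)\delta(\zeta)$, and the $\tau_k$ are continuous.
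\item If $|z-\zeta|_\zeta\le1/2$, then $z\in\Omega$ and $|v|_z\le2|v|_\zeta$.
\item There are $a_j=a_{\zeta,j}\in\cA$, $1\le j\le n$, such that
$a_j(\zeta)=1$, $a_j(\Omega)$ contains the disc $\{|w-1|<1\}$, and
$\max_j|a_j'(v)|\le|v|_\zeta\le\sum_j|a_j'(v)|$.
\item There are orthonormal coordinates, which we call adapted to $\zeta$, in
which $|v|_\zeta\simeq\max_k|v_k|/\tau_k(\zeta)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:norm}, $|a(z)/a(\zeta)-1|\le|z-\zeta|_\zeta$ for $a\in\cA$.
Inserting this in \eqref{eq:norm} gives (1) and (2).

The set $\{a':a\in\cA,\ a(\zeta)=1\}\cup\{0\}$ is bounded and spans the dual
of $\C^n$ by \eqref{eq:norm}, and it is closed by Hurwitz's theorem. Choose in
it $a_1',\dots,a_n'$ whose determinant has maximal modulus. By Cramer's rule,
every element of the set is a combination of the $a_j'$ with coefficients of
modulus at most $1$. This gives the inequalities in (3). The vectors $e_j$ of
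the dual basis then satisfy $|e_j|_\zeta=1$ and
$a_j(\zeta+\lambda e_j)=1+\lambda$, which completes (3).

The hermitian norm $\|v\|_\zeta=(\sum_j|a'_j(v)|^2)^{1/2}$ equals $|v|_\zeta$
up to a factor $\sqrt n$. Diagonalize it in an orthonormal basis. By the
min-max principle and \eqref{eq:minmax}, its semi-axes are comparable to the
$\tau_k(\zeta)$, which is (4).
\end{proof}

\begin{lem}\label{lem:peak}
For $\xi\in\Omega$ let $U_\xi=\{\zeta:|\zeta-\xi|_\xi<1/2\}$. There are a
holomorphic function $h_\xi$ without zeros on $\Omega$, with $h_\xi(\xi)=1$,
and holomorphic functions $Q_{\xi,j}$ on $\Omega\times U_\xi$ such that, for
$z\in\Omega$ and $\zeta\in U_\xi$,
\begin{gather*}
|h_\xi(z)|+\delta(\xi)|\nabla h_\xi(z)|\lesssim D(z,\xi)^{-1},\qquad
|h_\xi(\zeta)|\simeq1,\\
\frac{h_\xi(z)}{h_\xi(\zeta)}
=1+\sum_{j=1}^nQ_{\xi,j}(z,\zeta)\,a_{\xi,j}'(z-\zeta),\qquad
|Q_{\xi,j}|+\delta(\xi)|\nabla_zQ_{\xi,j}|\lesssim1 .
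\end{gather*}
\end{lem}

\begin{proof}
We use Koebe's square root device. Write $a_j=a_{\xi,j}$. The domain
$G_j=a_j(\Omega)$ is simply connected and omits $0$. It therefore carries a
branch of $\sqrt w$ which is the principal one on $\{|w-1|<1\}$. We have
$|1+\sqrt w|\ge2/5$ on $G_j$. Indeed, otherwise
$|w-1|<\frac25\cdot\frac{12}5<1$, so that $\re\sqrt w>0$, a contradiction.
Hence $|1+\sqrt w|\simeq1+|w|^{1/2}$. Define on $G_j$
\[
g_j(w)=\frac{16w}{(1+\sqrt w)^4},\qquad\text{so that}\qquad
g_j'(w)=\frac{16(1-\sqrt w)}{(1+\sqrt w)^5}.
\]
Then $g_j(1)=1$, $|g_j|+|g_j'|\lesssim(1+|w|)^{-1}$, and $|g_j(w_0)|\simeq1$
for $|w_0-1|\le1/2$. For such $w_0$ the quotient
$g_j[w,w_0]=(g_j(w)-g_j(w_0))/(w-w_0)$ and its $w$-derivative are uniformly
bounded on $G_j$. This is clear for $|w-1|\ge3/4$, and follows from the
maximum principle for $|w-1|<3/4$.

Put $h_\xi=\prod_jg_j\circ a_j$ and
\[
Q_{\xi,j}(z,\zeta)=\frac{g_j[a_j(z),a_j(\zeta)]}{h_\xi(\zeta)}
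\prod_{i<j}g_i(a_i(z))\prod_{i>j}g_i(a_i(\zeta)).
\]
The identity of the lemma is a telescoping sum. The bounds follow from
$\prod_j(1+|a_j(z)|)\gtrsim D(z,\xi)$ and $|a_j'(v)|\le|v|/\delta(\xi)$.
\end{proof}

We glue these functions with a Whitney partition of unity. Let $B_\xi$ be the
ellipsoid $\{\|z-\xi\|_\xi<1/(4\sqrt n)\}$, and $cB_\xi$ its dilate about
$\xi$; then $2B_\xi\subset U_\xi$. Choose a maximal family $(\xi_\nu)$ for
which the sets $\{|z-\xi_\nu|_{\xi_\nu}<1/(40n)\}$ are disjoint, and abbreviate
the index $\xi_\nu$ to $\nu$. By (1) and (2) of Lemma \ref{lem:geom}, the sets
$\frac12B_\nu$ cover $\Omega$ and, by comparison of volumes, each $2B_\nu$
meets a bounded number of the $2B_\mu$. Hence there are non-negative
$\chi_\nu\in\mathcal C_c^\infty(B_\nu)$ with $\sum\chi_\nu=1$ and
$|d\chi_\nu(\zeta)v|\lesssim|v|_\zeta$. Set
\begin{gather*}
Q=\sum_iQ_i\,d\zeta_i
=\sum_{\nu,j}\chi_\nu(\zeta)Q_{\nu,j}(z,\zeta)\,da_{\nu,j}(\zeta),\\
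H=1+\sum_iQ_i\cdot(z_i-\zeta_i)
=\sum_\nu\chi_\nu(\zeta)\frac{h_\nu(z)}{h_\nu(\zeta)} .
\end{gather*}
Both are smooth on $\Omega\times\Omega$ and holomorphic in $z$.

Let $N$ be a large integer and
$b=\sum_i(\overline{\zeta_i}-\overline{z_i})d\zeta_i$. The kernel of
\cite{BA82} associated with $b$, $Q$ and the function $w\mapsto w^{N+n}$ is
\[
K(z,\zeta)=\sum_{k=0}^{n-1}c_{k}H^{N+n-k}\,
\frac{b\wedge(\db Q)^k\wedge(\db b)^{n-1-k}}{|\zeta-z|^{2(n-k)}},
\]
where $\db$ acts on both variables and the $c_k$ depend only on $n$ and $N$.
Let $K_r$ be its component of bidegree $(0,r-1)$ in $z$, and
$T_rf(z)=\pm\int_\Omega f(\zeta)\wedge K_r(z,\zeta)$. With the appropriate
signs, the Koppelman formula of \cite{BA82}, applied on relatively compact
subdomains, gives
\begin{equation}\label{eq:homotopy}
f=\db T_rf+T_{r+1}\db f
\end{equation}
for smooth $(0,r)$-forms with compact support in $\Omega$. There is no
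projection term, because its kernel, a multiple of $H^N(\db Q)^n$, contains no
$d\overline z$. By regularization, \eqref{eq:homotopy} holds when $f$ has
compact support and $f$, $\db f$ are integrable. Our operator is $T=T_r$. To
estimate it, put
\[
\kappa_\zeta(w)=\sum_{k=0}^{n-r}
\frac{|w|^{1-2(n-k)}}{\tau_1(\zeta)^2\cdots\tau_k(\zeta)^2},\qquad
\cK(z,\zeta)=D(z,\zeta)^{-N}\kappa_\zeta(z-\zeta).
\]

\begin{lem}\label{lem:kernel}
On $\Omega\times\Omega$,
\[
|K_r|\lesssim\cK,\qquad
|\nabla_zK_r|\lesssim\Bigl(\frac1{\delta(\zeta)}+\frac1{|z-\zeta|}\Bigr)\cK .
\]
If $f$ is $\db$-closed and $\int_\Omega|f|\delta^{N-2n}dV<\infty$, then
$\db Tf=f$.
\end{lem}

\begin{proof}
For $\zeta\in B_\nu$ we have $D(z,\zeta)\simeq D(z,\xi_\nu)$ and
$\delta(\zeta)\simeq\delta(\xi_\nu)$. So Lemma \ref{lem:peak} gives
$|H|+\delta(\zeta)|\nabla_zH|\lesssim D(z,\zeta)^{-1}$. Next,
$\db Q=\sum Q_{\nu,j}\,\db\chi_\nu\wedge da_{\nu,j}$. In coordinates adapted
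to $\zeta$, its coefficient on $d\overline{\zeta_i}\wedge d\zeta_l$ is
$O(1/(\tau_i\tau_l))$, with $z$-gradient $O(1/(\delta\tau_i\tau_l))$, all
radii being taken at $\zeta$. As the $\tau_i$ increase,
\[
|(\db Q)^k|+\delta(\zeta)|\nabla_z(\db Q)^k|\lesssim(\tau_1\cdots\tau_k)^{-2}.
\]
The differentials $d\overline z$ come only from $\db b$, so only the terms
with $k\le n-r$ contribute to $K_r$. This proves the two estimates.

Let $z$ stay in a compact set and let $\zeta$ be near $\partial\Omega$. Since
$D(z,\zeta)\ge\delta(z)/\delta(\zeta)$ and $\tau_j\ge\delta$, the whole kernel
$K$ is $O(\delta(\zeta)^{N-2n+2})$. Apply \eqref{eq:homotopy} to
$\theta_\varepsilon f$, where
$\theta_\varepsilon\in\mathcal C_c^\infty(\Omega)$,
$0\le\theta_\varepsilon\le1$, $\theta_\varepsilon=1$ on
$\{\delta\ge\varepsilon\}$ and $|\nabla\theta_\varepsilon|\lesssim1/\delta$.
Letting $\varepsilon\to0$ gives $\db Tf=f$ by dominated convergence.
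\end{proof}

\begin{lem}\label{lem:frozen}
Let $0\le s<\frac1{2n}$ and $t=\frac1{1-s}$. Then $A_s\ge\delta^{1-2ns}$ and,
for $R\ge1$,
\[
\int_{|w|_\zeta\le R}\kappa_\zeta(w)^t\,dV(w)\lesssim R^{2n}A_s(\zeta)^t .
\]
Consequently, if $0\le\sigma\le N-2n-1$,
\begin{equation}\label{eq:whole}
\int_{\C^n}\cK(z,\zeta)^tD(z,\zeta)^\sigma\,dV(z)\lesssim A_s(\zeta)^t .
\end{equation}
\end{lem}

\begin{proof}
Since $\kappa_\zeta(Rw)\le\kappa_\zeta(w)$ for $R\ge1$, it is enough to
integrate over the polydisc $\{|w_j|\le\tau_j\}$ in adapted coordinates.
Consider the term of index $k$ and put $l=n-k$. Then $2l-2<(2l-1)t<2l$. The
integral of $|w|^{-(2l-1)t}$ with respect to $(w_{k+2},\dots,w_n)\in\C^{l-1}$
is $O(|w_{k+1}|^{2l-2-(2l-1)t})$. Integrating in the remaining variables, we
find that the $L^t$ norm of this term is at most a constant times
\[
I_k=(\tau_1\cdots\tau_k)^{-2s}\,\tau_{k+1}^{1-2(n-k)s}.
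\]
Now $I_{k+1}/I_k=(\tau_{k+2}/\tau_{k+1})^{1-2(n-k-1)s}\ge1$, so
$\delta^{1-2ns}=I_0\le I_k\le I_{n-r}=A_s$. Summing over the sets
$\{2^i\le D<2^{i+1}\}$ gives \eqref{eq:whole}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Proposition \ref{prop:type}}
\label{sec:main}

Here $\Omega$ is smoothly bounded and of finite type $m$, and constants may
depend on $\Omega$. Write $\Omega=\{\rho<0\}$, where $\rho$ is a defining
function, smooth on $\C^n$ with bounded derivatives. Finite type enters only
through the following lemma.

\begin{lem}\label{lem:type}
We have $\tau_{n-k+1}\lesssim\delta^{1/m_k}$ for $1\le k\le n-1$, and
\[
|v|_z\lesssim D(z,\zeta)^{m-1}\,\frac{\delta(\zeta)}{\delta(z)}\,|v|_\zeta
\qquad(z,\zeta\in\Omega).
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:geom}(1),
\begin{equation}\label{eq:rho}
|\rho(\zeta+w)|\lesssim\delta(\zeta)\quad\text{for }|w|_\zeta<1 .
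\end{equation}
By compactness, for $\zeta$ near $\partial\Omega$ and every complex subspace
$E$ of dimension $k$, the Taylor polynomial of degree $m_k$ of
$\rho(\zeta+\cdot)|_E$ at $0$ has norm bounded from below. Hence
$\sup\{|\rho(\zeta+w)|:w\in E,\ |w|<R\}\gtrsim R^{m_k}$ for $R$ less than a
fixed constant. If this ball lies in $\Omega$, \eqref{eq:rho} gives
$R^{m_k}\lesssim\delta(\zeta)$. This proves the first assertion. For $k=1$ it
implies $|w|\lesssim\delta(\zeta)^{1/m}|w|_\zeta$ for all $w$.

Let $P$ be the Taylor polynomial of degree $m-1$ of $\rho(\zeta+\cdot)$ at
$0$. For $|w|_\zeta<1$ we get
$|P(w)|\lesssim\delta(\zeta)+|w|^m\lesssim\delta(\zeta)$. So the coefficients
of $P$, in the adapted variables $w_j/\tau_j(\zeta)$ and their conjugates, are
$O(\delta(\zeta))$. Moreover
$|d\rho(\zeta+w)v-dP(w)v|\lesssim|w|^{m-1}|v|$. Therefore, for all
$w,v\in\C^n$,
\[
|d\rho(\zeta+w)v|\lesssim\delta(\zeta)(1+|w|_\zeta)^{m-1}|v|_\zeta .
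\]
Suppose $|v|_\zeta\le c\,\delta(z)\delta(\zeta)^{-1}D(z,\zeta)^{1-m}$ with $c$
small. Then $|v|_\zeta\le1$ by Lemma \ref{lem:geom}(1), so
$|\rho(z+v)-\rho(z)|\lesssim c\,\delta(z)$ and $z+v\in\Omega$. This is the
second assertion.
\end{proof}

We write
\[
x=x(z,\zeta)=\frac{\delta(z)}{\delta(\zeta)},\qquad
\cL(z,\zeta)=\frac{\cK(z,\zeta)}{A_s(\zeta)},
\]
and recall that $x\le D$. As $\partial\Omega$ is smooth, every euclidean cube
$S$ of diameter $\delta(\zeta)/4$ satisfies
\begin{equation}\label{eq:cube}
\int_{S\cap\Omega}x^\sigma\,dV(z)\lesssim|S|\qquad(-1<\sigma\le0).
\end{equation}

\begin{lem}\label{lem:schur}
Let $\Gamma>0$ and let $N$ be large in terms of $n$, $m$ and $\Gamma$. For
$0\le s<\frac1{2n}$, $t=\frac1{1-s}$, $-1<\sigma\le\Gamma$ and
$0<\varepsilon\le\Gamma$,
\[
\sup_{\zeta\in\Omega}\int_\Omega\cL^tx^\sigma\,dV(z)<\infty,\qquad
\sup_{z\in\Omega}\int_\Omega\cL^tx^\varepsilon\,dV(\zeta)<\infty .
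\]
\end{lem}

\begin{proof}
For $\sigma\ge0$ the first estimate follows from \eqref{eq:whole}. Let
$\sigma<0$. On the ball $|z-\zeta|\le\delta(\zeta)/2$ we have $x\simeq1$. Tile
$\C^n$ with cubes of diameter $\delta(\zeta)/4$. On each cube not contained in
this ball, $\cK(\cdot,\zeta)$ is constant up to a bounded factor. So
\eqref{eq:cube} reduces the estimate to \eqref{eq:whole} with $\sigma=0$.

For the second estimate fix $z$ and set
\[
E_{ij}=\{\zeta\in\Omega:\ 2^i\le D(z,\zeta)<2^{i+1},\
2^j\delta(z)\le\delta(\zeta)<2^{j+1}\delta(z)\}.
\]
Since $x\le D$, these sets cover $\Omega$ as $i\ge0$ and $j\ge-i-1$. Suppose
$E_{ij}\neq\emptyset$. If $j\le0$ put $y=z$. If $j>0$ choose $y\in\Omega$ with
$|y-z|\le2^j\delta(z)$ and $\delta(y)\gtrsim2^j\delta(z)$, which is possible
because $\partial\Omega$ is smooth. In both cases $D(y,\zeta)\le2^{i+2}$ and
$\delta(\zeta)\lesssim\delta(y)$ for all $\zeta\in E_{ij}$. By Lemmas
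\ref{lem:geom} and \ref{lem:type},
\[
2^{-i}|v|_\zeta\lesssim|v|_y\lesssim2^{(m-1)i}|v|_\zeta
\qquad(\zeta\in E_{ij}).
\]
Thus $|z-\zeta|_y\lesssim2^{mi}$ on $E_{ij}$ and, by \eqref{eq:minmax},
$\cL(z,\zeta)\lesssim2^{(C-N)i}\kappa_y(z-\zeta)/A_s(y)$ there, with
$C=C(n,m)$. Lemma \ref{lem:frozen} at the point $y$ gives, with a larger
$C(n,m)$,
\[
\int_{E_{ij}}\cL^tx^\varepsilon\,dV(\zeta)\lesssim2^{(C-N)i}2^{-j\varepsilon}.
\]
The sum over $i\ge0$ and $j\ge-i-1$ converges if $N>C+\Gamma$.
\end{proof}

We fix $N\ge\gamma+2n$ so that this lemma applies with $\Gamma=|\gamma|+2$. By
Lemma \ref{lem:kernel}, $T$ solves the equation for closed data in
$L^1(\Omega,\delta^\gamma)$, so (b) implies (a). In case (2) we put
$\alpha=0$. The exponent conjugate to $p$ is denoted by $p'$.

\begin{proof}[Proof that \textup{(c)} implies \textup{(b)}]
At a boundary point farthest from the origin, $\Omega$ lies between two
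tangent balls. On the inner normal at that point $\tau_j\simeq\delta^{1/2}$
for $j\ge2$, so $A_s\simeq\delta^{1/2-(n+1)s}$. Hence (c) forces
$\beta+(n+1)s\le1/2$. Now $\beta\ge\gamma's$ in case (1), and
$\beta=\gamma s+\alpha$ in the other cases. As $\gamma,\gamma'>-1$, we obtain
$s<\frac1{2n}$ and, in cases (2) and (3),
\begin{equation}\label{eq:alpha}
\alpha\le\tfrac12-ns<1-2ns .
\end{equation}

\emph{Case \textup{(1)}.} Let $F=\delta^{\gamma'/q}A_s|f|$. By (c),
$\|F\|_{L^p}\lesssim\|f\|_{L^p(\Omega,\delta^\gamma)}$. Choose
$\varepsilon>0$ so small that $\sigma=\gamma'-\varepsilon q/p'>-1$. Since
$1/t=1/p'+1/q$, H\"older's inequality and the second estimate of Lemma
\ref{lem:schur} give
\begin{align*}
\delta(z)^{\gamma'/q}|Tf(z)|
&\lesssim\int_\Omega(\cL^tx^\varepsilon)^{1/p'}(\cL^tx^\sigma)^{1/q}
F\,dV(\zeta)\\
&\lesssim\Bigl(\int_\Omega(\cL^tx^\sigma)^{p/q}F^p\,dV(\zeta)\Bigr)^{1/p}.
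\end{align*}
By Minkowski's inequality in $L^{q/p}$ and the first estimate of that lemma,
the $L^q$ norm of the last expression is $O(\|F\|_{L^p})$.

\emph{Cases \textup{(2)} and \textup{(3)}.} Now $t=p'$. Let
$F=\delta^{-\alpha}A_s|f|$; by (c) we may assume $\|F\|_{L^p}\le1$. Let
$\theta$ be smooth, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$.
Split $K_r=K'+K''$ with $K'=\theta(|z-\zeta|/\delta(\zeta))K_r$, and
accordingly $Tf=u'+u''$.

By Lemma \ref{lem:kernel}, $|K''|+|\nabla_zK''|\lesssim\cK/\delta(\zeta)$. So
Lemma \ref{lem:schur}, with $\varepsilon=(1-\alpha)t$, gives
\[
|u''(z)|+|\nabla u''(z)|\lesssim
\delta(z)^{\alpha-1}\int_\Omega\cL\,x^{1-\alpha}F\,dV(\zeta)
\lesssim\delta(z)^{\alpha-1}.
\]
By the Hardy--Littlewood lemma, or its $BMO$ version if $\alpha=0$,
$\|u''\|_Y\lesssim1$.

Let $J(z,\zeta)=|z-\zeta|^{1-2n-\alpha}$ if $|z-\zeta|\le\delta(\zeta)/2$, and
$J=0$ otherwise. Lemma \ref{lem:kernel} gives $|K'|\lesssim|z-\zeta|^{1-2n}$
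and $|\nabla_zK'|\lesssim|z-\zeta|^{-2n}$. Hence $|K'|\lesssim J$ and
\[
|K'(z,\zeta)-K'(y,\zeta)|\lesssim|z-y|^\alpha\bigl(J(z,\zeta)+J(y,\zeta)\bigr).
\]
(Use the gradient bound when $2|z-y|\le\min\{|z-\zeta|,|y-\zeta|\}$ and the
size bound otherwise.) Where $J\ne0$ we have $\delta(\zeta)\simeq\delta(z)$,
so $|f(\zeta)|\lesssim\delta(z)^{\alpha-1+2ns}F(\zeta)$ by Lemma
\ref{lem:frozen}. By \eqref{eq:alpha},
$\|J(z,\cdot)\|_{L^{p'}}\lesssim\delta(z)^{1-2ns-\alpha}$. Therefore
$\int J(z,\cdot)|f|\,dV\lesssim1$. So $u'$ is bounded, and it is bounded in
$\Lambda_\alpha(\Omega)$ if $\alpha>0$.
\end{proof}

\begin{proof}[Proof that \textup{(a)} implies \textup{(c)}]
By the open mapping theorem, the solution in (a) can be chosen with
$\|u\|_Y\lesssim\|f\|_{L^p(\Omega,\delta^\gamma)}$. Fix $\zeta\in\Omega$ and
use adapted coordinates centered at $\zeta$. Put
\[
\tau=\tau_{n-r+1}(\zeta),\qquad d_j=c\min\{\tau_j(\zeta),\tau\},\qquad
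P=\{|z_j|<d_j,\ 1\le j\le n\},
\]
with $c=c(n)$ small. Then $P\subset U_\zeta$, $\delta\simeq\delta(\zeta)$ on
$P$, and $A_s(\zeta)\simeq\tau|P|^{-s}$. Let $I=\{n-r+1,\dots,n\}$, and note
that $1\notin I$. Let $\psi\ge0$, $\psi\not\equiv0$, be a smooth radial
function with compact support in the unit disc. For a large integer $M$ set
\[
f_I=\frac{z_1}{d_1}\,h_\zeta(z)^M\prod_{j\in I}\psi\Bigl(\frac{z_j}{d_j}\Bigr),
\qquad
\Phi=\frac{\overline{z_1}}{d_1}\prod_{j=1}^n\psi\Bigl(\frac{z_j}{d_j}\Bigr).
\]
The form $f=f_I\,d\overline z_I$ is $\db$-closed, since $f_I$ is holomorphic
in the $z_j$, $j\notin I$. By Lemma \ref{lem:peak},
$|f|\lesssim(1+\max_j|z_j|/d_j)^{1-M}$. Using $x\le D$ if $\gamma\ge0$ and
\eqref{eq:cube} if $\gamma<0$, we get
$\|f\|_{L^p(\Omega,\delta^\gamma)}\lesssim\delta(\zeta)^{\gamma/p}|P|^{1/p}$.
So there is a solution $u$ with
\begin{equation}\label{eq:testu}
\|u\|_Y\lesssim\delta(\zeta)^{\gamma/p}|P|^{1/p}.
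\end{equation}
The mean value property of $h_\zeta^M$ and the equation
$f_I=\sum_{j\in I}\pm\partial u_{I\setminus\{j\}}/\partial\overline{z_j}$ give
\begin{equation}\label{eq:test}
|P|\simeq\int f_I\Phi\,dV\le\sum_{j\in I}
\Bigl|\int u_{I\setminus\{j\}}\frac{\partial\Phi}{\partial\overline{z_j}}
\,dV\Bigr|,
\end{equation}
and $|\partial\Phi/\partial\overline{z_j}|\lesssim1/\tau$ for $j\in I$.

In case (1), the right-hand side of \eqref{eq:test} is
$O(\tau^{-1}|P|^{1-1/q}\delta(\zeta)^{-\gamma'/q}\|u\|_Y)$. In cases (2) and
(3), cover $P$ by disjoint sets $\{|z_1|<d_1\}\times S$ meeting $P$, where the
$S$ are cubes of side $d_1$ in $\C^{n-1}$. Their total volume is $O(|P|)$, and
each lies in a ball of comparable volume contained in $\Omega$. The function
$\partial\Phi/\partial\overline{z_j}$ is odd in $z_1$, so on each of these sets
we may subtract a constant from $u$. The right-hand side of \eqref{eq:test} is
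therefore $O(\tau^{-1}|P|\delta(\zeta)^\alpha\|u\|_Y)$. In all cases
\eqref{eq:testu} now gives $\tau|P|^{-s}\lesssim\delta(\zeta)^\beta$, which is
(c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:type}]
Since $\beta\ge-s$, \eqref{eq:type} implies $1-2rs\ge0$. Inner tangent balls
show that $\tau_j\gtrsim\delta^{1/2}$ for $j\ge2$. With Lemma \ref{lem:type}
this gives $A_s\lesssim\delta^{(1-2rs)/m_r-(n-r+1)s}$, whence (c).

Conversely, let $\xi\in\partial\Omega$ and let $E$ be a subspace of dimension
$r$ on which $\rho(\xi+w)=O(|w|^{m_r})$. For $z$ near $\xi$ on the inner
normal and small $w\in E$, we have $\rho(z+w)\le C|w|^{m_r}-c\,\delta(z)$. So
$A_0(z)=\tau_{n-r+1}(z)\gtrsim\delta(z)^{1/m_r}$, and (c) with $s=0$ implies
$\beta\le1/m_r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

For $p=1$ take $u=Tf$ with $N\ge\gamma+2n+1$. Since
$\tau_{n-r+1}\ge\delta$, Lemma \ref{lem:kernel} shows that $\db u=f$. Lemma
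\ref{lem:geom}(1) and \eqref{eq:whole}, with $s=0$ and $\sigma=\gamma$, give
\[
\int_\Omega\cK(z,\zeta)\delta(z)^\gamma\,dV(z)
\lesssim\tau_{n-r+1}(\zeta)\delta(\zeta)^\gamma ,
\]
and the estimate follows from Fubini's theorem.

Let now $1<p<2$ and $r=1$. We pass from $L^2$ to $L^p$ by H\"older's
inequality and a plurisubharmonic weight depending on the data, a device used
for extension problems in \cite{BP08}. We need H\"ormander's theorem in the
following form \cite{Hor65,Dem82}. If $\Omega$ is pseudoconvex, $\varphi$ is
smooth and strictly plurisubharmonic, $\varphi_0$ is plurisubharmonic and
$\omega$ is a $\db$-closed $(0,1)$-form, then $\db u=\omega$ has a solution
with
\begin{equation}\label{eq:hor}
\int_\Omega|u|^2e^{-\varphi-\varphi_0}dV\le
\int_\Omega|\omega|^2_{i\partial\db\varphi}\,e^{-\varphi-\varphi_0}dV,
\end{equation}
provided the right-hand side is finite. A $\C$-convex domain is pseudoconvex,
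so we may take $\varphi_0=-\gamma\log\delta$.

Write $dV_\gamma=\delta^\gamma dV$ and
$\mathcal I=\int_\Omega|f|^p\tau_n^p\,dV_\gamma$. Let $|\cdot|_*$ be the norm
on $(0,1)$-forms which is dual, at each point $z$, to $|\cdot|_z$. Then
$|f|_*\le\tau_n|f|$. The $L^p$ estimate on the unit ball (a special case of
Theorem \ref{thm:main}) and an affine change of variables give solutions of
$\db u_\nu=f$ on $2B_\nu$ with
\[
\int_{2B_\nu}|u_\nu|^p\,dV\lesssim\int_{2B_\nu}|f|_*^p\,dV .
\]
Since $\delta\simeq\delta(\xi_\nu)$ on $2B_\nu$, the function
$u'=\sum\chi_\nu u_\nu$ satisfies $\int|u'|^pdV_\gamma\lesssim\mathcal I$. The
form $\omega=f-\db u'$ is closed, and on $B_\mu$ it equals
$\sum_\nu(u_\mu-u_\nu)\db\chi_\nu$. If $z\in B_\mu\cap B_\nu$, then
$u_\mu-u_\nu$ is holomorphic on $2B_\mu\cap2B_\nu$, which contains
$\{y:|y-z|_z<c(n)\}$. By the mean value inequality, the numbers
$b_\nu=\sup_{B_\nu}|\omega|_*$ therefore satisfy
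\begin{equation}\label{eq:bnu}
\sum_\nu b_\nu^p\int_{B_\nu}dV_\gamma\lesssim\mathcal I .
\end{equation}

We may assume $\omega\neq0$, and we discard the indices with $b_\nu=0$. For a
fixed integer $M>n+1+\gamma/2$ set
\[
\Psi=\sum_\nu\Psi_\nu,\qquad
\Psi_\nu(z)=b_\nu^p\,|h_\nu(z)|^{2M}\bigl(1+\|z-\xi_\nu\|_{\nu}^2\bigr).
\]
By Lemmas \ref{lem:geom}(1) and \ref{lem:peak} and by \eqref{eq:bnu},
$\int\Psi\,dV_\gamma\lesssim\mathcal I$. As a locally integrable sum of
squared moduli of holomorphic functions, the series converges locally with all
its derivatives. The Cauchy--Schwarz inequality gives
\[
i\partial\db\log\Psi\ge\sum_\nu\frac{\Psi_\nu}{\Psi}\,
i\partial\db\log\bigl(1+\|z-\xi_\nu\|_\nu^2\bigr)>0 .
\]
So on $B_\nu$ the Levi form of $\log\Psi$ in the direction $v$ is at least
$c\,b_\nu^p\Psi^{-1}\|v\|_\nu^2$. Take $\varphi=\theta\log\Psi$ with
$\theta=(2-p)/p\in(0,1)$. Then
$|\omega|^2_{i\partial\db\varphi}\lesssim b_\nu^{2-p}\Psi=b_\nu^{p\theta}\Psi$
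on $B_\nu$. By \eqref{eq:hor}, H\"older's inequality and \eqref{eq:bnu}, there
is a solution of $\db u''=\omega$ with
\[
\int_\Omega|u''|^2\Psi^{-\theta}dV_\gamma\lesssim
\sum_\nu\int_{B_\nu}b_\nu^{p\theta}\Psi^{1-\theta}dV_\gamma
\lesssim\mathcal I .
\]
Finally
\[
\int_\Omega|u''|^pdV_\gamma\le
\Bigl(\int_\Omega|u''|^2\Psi^{-\theta}dV_\gamma\Bigr)^{p/2}
\Bigl(\int_\Omega\Psi\,dV_\gamma\Bigr)^{1-p/2}\lesssim\mathcal I ,
\]
and $u=u'+u''$ is the required solution. \qed

\section{Proof of Theorem \ref{thm:counter}}

As in \cite{Sib80}, the obstruction is detected on analytic discs close to the
boundary. Our model is the tube over a piece of the light cone. We use many
exponentials which are essentially disjoint on the support of $f$, but which
all have modulus comparable to $1$, and are orthogonal, above the vertex of
the cone. The exponent $4(n-1)/(n-2)$ also appears in the mixed norm estimates
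for the Bergman projection of the tube over the light cone \cite{BBPR01}.

Let $d=n-2$. Write $w=(w_1,w',w_n)\in\C\times\C^d\times\C$ and $v=\im w$. With
$\Theta=[1,2]^d$, define
\[
\phi(v_1,v')=\max\Bigl\{0,\ \max_{\theta\in\Theta}
\bigl(2\theta\cdot v'-|\theta|^2v_1\bigr)\Bigr\}.
\]
The inner maximum and $\phi$ are convex and $4n$-Lipschitz, and
$\phi(t,t\theta)=t|\theta|^2$ for $t\ge0$ and $\theta\in\Theta$. For an
integer $M$ let
\[
W_M=\{w:\ |w|<4n,\ v_1>0,\ v_n>\phi(v_1,v')+8nM^{-2}\}.
\]
The hypothesis on $p$ says that
\[
\mu:=\frac d2-\frac{2(n-1)}p>0 .
\]

\begin{lem}\label{lem:model}
Let $M\ge M_0(n,p)$ and $R\ge1$, and let $G$ be an open set with
\[
W_M\subset G\subset\{|w'|<R,\ v_n>\phi(v_1,v')\}.
\]
There is a $\db$-closed form $f=f_1\,d\overline{w_1}$, smooth on
$\{v_n>-1\}$, such that
\[
\|f\|_{L^p(G)}\lesssim R^{d}M^{-2/p}\qquad\text{and}\qquad
\|u\|_{L^p(G)}\gtrsim M^{\mu/2}M^{-2/p}
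\]
for every solution of $\db u=f$ on $G$. The constants depend only on $n$ and
$p$.
\end{lem}

\begin{proof}
Define $\eta$ by $4\eta=2^{-1-4n/\mu}$. Let $\chi$ be a smooth function on
$\C$ with integral $1$, radial about $i\eta$ and supported in
$\{|\lambda-i\eta|\le\eta/2\}$. Let $k$ run over the $(M+1)^d$ points of
$\mathbb Z^d\cap M\Theta$, and set
\[
e_k(w)=\exp i\bigl(M^2w_n-2Mk\cdot w'+|k|^2w_1\bigr),\qquad
f=\frac{\chi(w_1)}{w_n+i}\sum_ke_k(w)\,d\overline{w_1}.
\]
This form is $\db$-closed.

\emph{The size of $f$.} On the support of $f$ we have $v_1\ge\eta/2$. Let
$\theta^*$ be the point of $\Theta$ where the concave quadratic function
$2\theta\cdot v'-|\theta|^2v_1$ is largest. On $\Theta$ this function is at
most $\phi-v_1|\theta-\theta^*|^2$. Taking $\theta=k/M$, we get
\[
\sum_k|e_k|\le e^{-M^2(v_n-\phi)}\sum_ke^{-v_1|k-M\theta^*|^2}
\lesssim e^{-M^2(v_n-\phi)}.
\]
On $G$ we also have $|w_n+i|\gtrsim1+|\re w_n|$. This gives the bound for
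$p=\infty$. For finite $p$, integrating first in $w_n$ gives
$\|f\|_{L^p(G)}^p\lesssim R^{2d}M^{-2}$, which suffices since $p>2$.

\emph{Separating the frequencies.} Let $u$ be a solution; it is smooth because
$f$ is. On $W'=W_M\cap\{|w|<4n-1\}$ define
\[
c_k(w)=\Bigl(\frac M\pi\Bigr)^d\int_{[0,\pi/M]^d}
\frac{(w_n+i)\,u(w_1,w'+t,w_n)}{e_k(w_1,w'+t,w_n)}\,dt .
\]
We have $e_k(w_1,w'+t,w_n)=e_k(w)e^{-2iMk\cdot t}$, and the functions
$e^{-2iMk\cdot t}$ are orthonormal for this average. Hence, for each $k$,
\begin{equation}\label{eq:ck}
\db c_k=\chi(w_1)\,d\overline{w_1}.
\end{equation}
Moreover the $c_k(w)e_k(w)$ are Fourier coefficients of
$t\mapsto(w_n+i)u(w_1,w'+t,w_n)$. By the inequalities of Bessel and Jensen,
\begin{equation}\label{eq:bessel}
\|S\|_{L^p(W')}\lesssim\|u\|_{L^p(G)},\qquad\text{where }
S=\Bigl(\sum_k|c_ke_k|^2\Bigr)^{1/2}.
\end{equation}

\emph{Testing on discs.} Let $\Delta^+=\{|\lambda|<1,\ \im\lambda>0\}$ and
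\[
B=\{b=(b',b_n)\in\C^{n-1}:\ |\re b|<1,\ M^2|\im b'|<1,\
12n<M^2\im b_n<12n+1\},
\]
so that $|B|\simeq M^{-2(n-1)}$. With $\theta=k/M$, consider the linear map
\[
\pi_k(\lambda,b)=(\lambda,\ \lambda\theta+b',\ \lambda|\theta|^2+b_n).
\]
Its Jacobian is $1$, and by the properties of $\phi$ it sends
$\Delta^+\times B$ into $W'$. On $\Delta^+\times B$ the function
$e_k\circ\pi_k=\exp iM^2(b_n-2\theta\cdot b')$ has modulus $\simeq1$. The part
of $\Delta^+\times B$ where $\im\lambda\le2M^{-2}$ is sent into
$E=W'\cap\{|v|\le C(n)M^{-2}\}$. This set does not depend on $k$, and
$|E|\lesssim M^{-2n}$.

Let $\psi(\lambda)=\psi_0(\lambda)\psi_1(M^2\im\lambda)$, with fixed smooth
cut-offs $\psi_0$, $\psi_1$ as follows: $\psi_0$ has compact support in the
unit disc and equals $1$ for $|\lambda|\le1/2$, while $\psi_1=0$ on
$(-\infty,1]$ and $\psi_1=1$ on $[2,\infty)$. Then $\psi$ has compact support
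in $\Delta^+$ and, for large $M$, equals $1$ on the support of $\chi$. Let
$\ell$ be the integer part of $\frac\mu2\log_2M$ and
\[
F(\lambda)=\Bigl(\frac{2i\eta}{\lambda+i\eta}\Bigr)^\ell .
\]
On $\Delta^+$ we have $|F|\le2^\ell\le M^{\mu/2}$. If in addition
$|\lambda|\ge1/2$, then $|F|\le(4\eta)^\ell\lesssim M^{-2n-\mu/2}$. So, on
$\Delta^+$,
\[
\Bigl|F\frac{\partial\psi}{\partial\overline\lambda}\Bigr|\lesssim
M^{2+\mu/2}\,\mathbf 1_{\{\im\lambda\le2M^{-2}\}}+M^{-2n-\mu/2}.
\]
By the mean value property and \eqref{eq:ck}, for all $k$ and all $b\in B$,
\[
1=F(i\eta)=\int_{\Delta^+}\chi F\psi\,dV(\lambda)
=-\int_{\Delta^+}c_k(\pi_k(\lambda,b))\,
F\frac{\partial\psi}{\partial\overline\lambda}\,dV(\lambda).
\]
Integrating over $b\in B$ and changing variables, we obtain
\[
M^{-2(n-1)}\lesssim M^{2+\mu/2}\int_E|c_ke_k|\,dV
+M^{-2n-\mu/2}\int_{W'}|c_ke_k|\,dV .
\]
Now sum over $k$, and use $\sum_k|c_ke_k|\lesssim M^{d/2}S$, H\"older's
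inequality and \eqref{eq:bessel}:
\[
M^{d/2-2(n-1)}\lesssim
\bigl(M^{2+\mu/2-2n+2n/p}+M^{-2n-\mu/2}\bigr)\|u\|_{L^p(G)} .
\]
The first term in the parenthesis is the larger one. Thus
$\|u\|_{L^p(G)}\gtrsim M^{d/2-2n/p-\mu/2}=M^{\mu/2-2/p}$.
\end{proof}

We now place flattened copies of the model, with $M\to\infty$, in one smooth
domain, which will not depend on $p$. Let $\phi_M$ be the convolution of
$\phi$ with a smooth radial probability density supported in the ball of
radius $M^{-2}$. It is smooth and convex, and
$\phi\le\phi_M\le\phi+4nM^{-2}$. If $M^2\ge4n$, it vanishes at the points
where $v_1\ge0$ and all coordinates of $v'$ are at most $-1/2$, because the
inner maximum defining $\phi$ is at most $-1$ there.

Let $\vartheta$ be a smooth convex function on $\R$, vanishing on
$(-\infty,0]$, with $\vartheta'>0$ on $(0,\infty)$. Put $r_j=(10n)^{-j}$,
$M_j=r_j^{-j}$, $\mathbf e=(1,\dots,1)\in\R^d$ and, with $y=\im z$,
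\[
\Phi_j(z)=\phi_{M_j}\Bigl(\frac{y_1}{r_j},\frac{y'}{r_j}-\mathbf e\Bigr)
+\vartheta\bigl(|z|^2-(5nr_j)^2\bigr),\qquad j\ge1 .
\]
These functions are smooth, convex and non-negative. Let
$Z_j=\{|z|\le5nr_j,\ y_1\ge0\}$. Since $5nr_{j+1}=r_j/2$, we have $\Phi_l=0$
on $Z_j$ for all $l<j$. Choose inductively $\varepsilon_j\in(0,r_j]$ so small
that
\[
\varepsilon_j\|\Phi_j\|_{\mathcal C^j(\{|z|\le j\})}\le
2^{-j}\min\bigl\{1,\varepsilon_1M_1^{-2},\dots,
\varepsilon_{j-1}M_{j-1}^{-2}\bigr\},
\]
and define
\[
\rho=-y_n+\sum_{j\ge1}\varepsilon_j\Phi_j,\qquad\Omega=\{\rho<0\}.
\]
The function $\rho$ is smooth and convex, it tends to $+\infty$ at infinity,
and its real Hessian is positive definite outside the origin. The series is
non-negative and vanishes at $0$, so $\rho(0)=0$ and $d\rho(0)=-dy_n$. Thus
$\rho$ takes negative values and, by convexity, $d\rho\neq0$ on $\{\rho=0\}$.
So $\Omega$ is a smoothly bounded convex domain, strongly convex at every
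boundary point other than $0$.

Consider the affine maps
\[
\Xi_j(w)=\bigl(r_jw_1,\ r_j(w'+i\mathbf e),\ \varepsilon_jw_n\bigr).
\]
For all $w$ we have $\varepsilon_j^{-1}\rho(\Xi_j(w))\ge\phi(v_1,v')-v_n$. If
$|w|<4n$ and $v_1>0$, then $\Xi_j(w)\in Z_j$. The terms of index $l<j$ vanish
there, and those of index $l>j$ add up to at most $\varepsilon_jM_j^{-2}$, so
\[
\varepsilon_j^{-1}\rho(\Xi_j(w))\le\phi(v_1,v')-v_n+(4n+1)M_j^{-2}.
\]
Hence, for large $j$, Lemma \ref{lem:model} applies to $G=\Xi_j^{-1}(\Omega)$
with $M=M_j$ and $R=C/r_j$.

Transport the form of the lemma to $\Omega$ by $\Xi_j$; this multiplies its
coefficient by $r_j^{-1}$. We obtain a non-zero $\db$-closed form $f^{(j)}$,
smooth on $\overline\Omega$, such that every solution of $\db u=f^{(j)}$
satisfies
\[
\frac{\|u\|_{L^p(\Omega)}}{\|f^{(j)}\|_{L^p(\Omega)}}\gtrsim
r_j^{d+1}M_j^{\mu/2}=r_j^{d+1-j\mu/2}\longrightarrow\infty .
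\]
Let $X$ be the Banach space of $\db$-closed $(0,1)$-forms with coefficients in
$L^p(\Omega)$, or in $\mathcal C(\overline\Omega)$ if $p=\infty$. If every
$f\in X$ had a solution in $L^p(\Omega)$, the open mapping theorem would give
solutions for which these ratios are bounded. This proves the theorem. \qed

\begin{rem}\leavevmode
\begin{enumerate}
\item The construction needs $d\ge1$. It says nothing about sup-norm estimates
on smooth convex domains of $\C^2$ \cite[Problem 6.4.1]{BFGK95}.
\item For general convex domains of $\C^n$, $n\ge3$, Theorems
\ref{thm:general} and \ref{thm:counter} do not decide the range
$2<p\le4(n-1)/(n-2)$.
\end{enumerate}
\end{rem}

\end{document}
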